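\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{unk}{Unknotting Theorem}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\bS{\mathbb{S}}
\def\T{\mathbb{T}}
\def\bP{\mathbb{P}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\Id{\text{\rm Id}}
\def\id{\text{\rm id}}

\begin{document}

\title[Structural Stability of Compact Difference Equations]{Structural Stability and Linearization of Compact Nonautonomous Difference Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a structural stability theorem for dissipative nonautonomous difference equations defined by compact injective maps of a Hilbert space, such as the period maps of parabolic equations. The conjugacy is defined on a whole absorbing ball and not only on the attractor. The dynamical hypothesis is uniform surjectivity of the linearized difference operator along orbits, so the attractor may be chaotic and no spectral gap is needed. For a single map whose derivatives have dense range, strong transversality is necessary and sufficient for stability with a Lipschitz bound under nonautonomous perturbations. Such a map is then conjugate to the product of a polynomial diffeomorphism of $\R^N$ and a linear contraction. In particular, it has a topological inertial manifold with exponential tracking.
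\end{abstract}

\maketitle

{\footnotesize \sc MSC (2020):} 37C20; 37C60; 37L25; 37L30.

\parskip 0.2cm

\section{Introduction}

The purpose of linearization is to replace a dynamical system, by a change of coordinates, with a model whose orbits are understood. Near a hyperbolic fixed point of a diffeomorphism this is done by the Hartman--Grobman Theorem (\cite{Hart}), which Palis (\cite{Palis}) and Pugh (\cite{Pugh}) proved in Banach spaces. Nonautonomous versions are due to Palmer (\cite{Palmer}) and to Barreira and Valls (\cite{BaVa}). Dragi\v cevi\'c, Zhang and Zhang (\cite{DZZ}) obtained a $C^1$ conjugacy for difference equations under a spectral gap condition. They regard the linear part as one operator $\mathbb A$ on a space of bounded sequences, so that hyperbolicity means invertibility of $\Id-\mathbb A$. As they point out, their argument depends on growth bounds in both directions of time.

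The global counterpart of linearization is structural stability. Robbin (\cite{Robbin}) and Robinson (\cite{Robinson}) proved that a diffeomorphism of a closed manifold satisfying Axiom A and strong transversality is conjugate to all its $C^1$ neighbors. Ma\~n\'e proved the converse (\cite{Mane88}) and expressed the two conditions through the linearized equation alone (\cite{Mane77}). Time dependent perturbations were treated by Franks (\cite{Franks}). These proofs, too, follow every orbit backward.

For dissipative partial differential equations this is impossible. The period map of a parabolic equation is usually injective, but it is compact, and most states have no past. For this reason the stability theory of noninvertible systems compares only complete orbits. This is so for Morse--Smale maps, which are stable on their attractors (\cite{HMO,CCH}), and for the theorem of Berger and Kocsard (\cite{BK}) on inverse limits of endomorphisms. Conjugacies on open sets are known for particular equations. Near an equilibrium they were found by Lu (\cite{Lu91}), by Bates and Lu (\cite{BL}), and recently by Liu, Lu and Shi (\cite{LLS}) for the Navier--Stokes equation on $\mathbb T^3$. Near the attractor they were found by Lu (\cite{Lu94}) for scalar equations in one space dimension. The usual way to reduce the global problem to finite dimensions is an inertial manifold (\cite{FST}). Its construction requires large spectral gaps or special structure, and Lipschitz inertial manifolds need not exist (\cite{EKZ,Zelik}).

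In this paper we prove the analogue of Robbin's theorem for compact injective maps, with the conjugacy defined on a whole absorbing ball. We consider
\[
x_{m+1}=F_m(x_m),\qquad m\in\Z,
\]
in a Hilbert space and assume that the half-line version of $\Id-\mathbb A$ is uniformly \emph{onto} along all orbits. We show that the equation is conjugate to each $C^1$-close equation of the same class (Theorem~\ref{main}). For a single map whose derivatives have dense range, the hypothesis is equivalent to strong transversality on the attractor, and it is also necessary for the conclusion (Theorem~\ref{equiv}). Finally, all but finitely many directions can be linearized at once: the map is conjugate to the product of a polynomial diffeomorphism and a linear contraction (Theorem~\ref{reduction}). Nothing is assumed about the shape of the attractor, and the unstable dimension may vary from one orbit to another. The results apply, for instance, to the periodically forced two-dimensional Navier--Stokes equations whenever strong transversality holds. To our knowledge they are new even for Morse--Smale maps.

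The proof has two parts. We first match forward orbits of the two equations, which gives a homeomorphism that is a conjugacy up to an exponentially decaying error. This follows Robbin's idea of using a right inverse that depends on the orbit in a Lipschitz way; our right inverse is the least squares one, familiar from numerical shadowing (\cite{WHB}). We then remove the error by infinitely many corrections. Each of them is prescribed on a compact set and has to be extended to a homeomorphism. Such extensions go back to Klee (\cite{Klee}) and Anderson (\cite{And}); see \cite{RSG} for their use in the theory of attractors. The new difficulty is that each point must be moved within its stable set, since any other error grows under iteration, and the stable sets do not form a foliation. The extension theorem that does this is proved in the Appendix.

\section{Compact difference equations and Perron's condition}

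Let $(X,|\cdot|)$ be a real separable Hilbert space of infinite dimension. Fix an orthonormal basis $(b_j)_{j\ge1}$ and let $\Pi_J$ be the orthogonal projection onto the span of $b_1,\dots,b_J$. We write $B(r)$ for the closed ball of radius $r$ about $0$, and $B_w(r)$ for the same ball with the weak topology, which is compact and metrizable. A map from $B(r)$ to a Banach space is \emph{completely continuous} if it is continuous on $B_w(r)$. Fix $0<R_0<R$ and put $B=B(R)$, $B_w=B_w(R)$.

A sequence $(F_m)_{m\in\Z}$ of $C^1$ maps, defined near $B$ and with values in $X$, is called \emph{regular} if
\begin{itemize}
\item[(R1)] each $F_m$ is injective on $B$;
\item[(R2)] each $F_m\colon B\to X$ and each $DF_m\colon B\to\mathcal L(X)$ is completely continuous;
\item[(R3)] there is $M$ such that $\|DF_m(x)\|\le M$ and $\|DF_m(x)-DF_m(y)\|\le M|x-y|$ for all $m\in\Z$ and $x,y\in B$.
\end{itemize}
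It is \emph{dissipative} if $F_m(B)\subset B(R_0)$ for all $m$. A single map is identified with a constant sequence. The \emph{distance} between $(F_m)$ and $(G_m)$ is
\[
\sup_{m\in\Z}\ \sup_{x\in B}\ \max\{|F_m(x)-G_m(x)|,\ \|DF_m(x)-DG_m(x)\|\}.
\]
The derivative of a compact map is compact. Hence, by (R2), $DF_m(B)$ is a compact set of compact operators, and for each $m$
\begin{equation}\label{tail}
\lim_{J\to\infty}\ \sup_{x\in B}\big(\|DF_m(x)(\Id-\Pi_J)\|+\|(\Id-\Pi_J)DF_m(x)\|\big)=0.
\end{equation}

Sequences in $X$ are indexed by $n\ge0$ unless we say otherwise. We put $(\sigma v)_n=v_{n+1}$ and $\iota x=(x,0,0,\dots)$. The orbit that starts from $x$ at time $m$ is
\[
\bF_m(x)=(x,\ F_m(x),\ F_{m+1}(F_m(x)),\dots),
\]
and $\bG_m(y)$ is defined in the same way from $(G_m)$. A bounded sequence of operators $(A_n)_{n\ge0}$ defines a difference operator and its formal adjoint,
\[
(\D v)_n=v_{n+1}-A_nv_n,\qquad (\D^*\zeta)_n=\zeta_{n-1}-A_n^*\zeta_n\quad(\zeta_{-1}:=0).
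\]
Up to a shift of the index, $\D$ is the half-line version of the operator $\Id-\mathbb A$ of \cite{DZZ}. A regular dissipative sequence satisfies \emph{Perron's condition} if the following holds.
\begin{itemize}
\item[(P)] There is $C_0$ such that, for every orbit $(x_n)=\bF_m(x)$ with $x\in B$ and every bounded sequence $w$, the equation $\D v=w$ with $A_n=DF_{m+n}(x_n)$ has a solution with $\|v\|_\infty\le C_0\|w\|_\infty$.
\end{itemize}
The initial value $v_0$ is free, and no uniqueness is required.

\section{A right inverse of $\D$}

From now on $(F_m)$ is regular and dissipative. A \emph{$\delta$-chain} starting at time $m$ is a sequence $(x_n)$ in $B$ with $|x_{n+1}-F_{m+n}(x_n)|\le\delta$. We say that $(A_n)$ is \emph{$\delta$-adapted} if $\|A_n-DF_{m+n}(x_n)\|\le\delta$ for some $\delta$-chain and all $n$. The next proof uses a localization argument in the manner of Sj\"ostrand (\cite{Sj}).

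\begin{prop}\label{lower}
Suppose that, for $q=1$ or for $q=\infty$,
\begin{equation}\label{dual}
\|\zeta\|_q\le C_0\|\D^*\zeta\|_q
\end{equation}
for all $0$-adapted $(A_n)$ and all finitely supported $\zeta$. Then there are $\delta,\kappa\in(0,1)$ such that $\|\D^*\zeta\|_2\ge\kappa\|\zeta\|_2$ for all $\delta$-adapted $(A_n)$ and all $\zeta\in\ell^2$. Condition {\rm(P)} implies \eqref{dual} with $q=1$.
\end{prop}

\begin{proof}
Under (P), choose $w$ with $\|w\|_\infty\le1$ and $\sum\langle\zeta_n,w_n\rangle=\|\zeta\|_1$, and solve $\D v=w$. Then $\|\zeta\|_1=\sum\langle(\D^*\zeta)_n,v_n\rangle\le C_0\|\D^*\zeta\|_1$.

Now assume \eqref{dual} and fix an integer $N\ge128C_0^2$. If $\zeta$ is supported on $2N-1$ consecutive integers, then $\D^*\zeta$ is supported on $2N$ consecutive integers. For either value of $q$ this gives $\|\zeta\|_2\le C_0\sqrt{2N}\,\|\D^*\zeta\|_2$ when $(A_n)$ is $0$-adapted. On such an interval a $\delta$-chain is close to the orbit of its first point, uniformly as $\delta\to0$. So for small $\delta$, all $\delta$-adapted $(A_n)$ and all such $\zeta$,
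\[
\|\zeta\|_2^2\le 8C_0^2N\|\D^*\zeta\|_2^2 .
\]
Apply this to $\chi_j\zeta$, where $\zeta\in\ell^2$ and $\chi_j(n)=\max\{0,1-|n/N-j|\}$, $j\ge0$. We have $1/2\le\sum_j\chi_j^2\le1$ and
\[
(\D^*\chi_j\zeta)_n=\chi_j(n)(\D^*\zeta)_n+(\chi_j(n-1)-\chi_j(n))\zeta_{n-1}.
\]
Summing over $j$, we get $\frac12\|\zeta\|_2^2\le8C_0^2N\big(2\|\D^*\zeta\|_2^2+4N^{-2}\|\zeta\|_2^2\big)$. By the choice of $N$, the last term is at most $\frac14\|\zeta\|_2^2$.
\end{proof}

Assume the hypothesis of Proposition~\ref{lower}. For $\delta$-adapted $(A_n)$ put
\[
\T=\D\D^*,\qquad \bS=\D^*\T^{-1}.
\]
On $\ell^2$ we have $\kappa^2\le\T\le K:=(M+2)^2$, so
\begin{equation}\label{series}
\T^{-1}=K^{-1}\sum_{j\ge0}(\Id-K^{-1}\T)^j .
\end{equation}
Since $\T$ is tridiagonal, the $(n,l)$ entry of the $j$th term vanishes for $j<|n-l|$. As in \cite{DMS}, it follows that there are $C,\lambda>0$, independent of $(A_n)$, such that the $(n,l)$ entries of $\T^{-1}$ and $\bS$ have norm at most
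\begin{equation}\label{decay}
Ce^{-3\lambda|n-l|}.
\end{equation}
Thus these matrices act on bounded sequences, where $\T^{-1}$ is still the inverse of $\T$ and $\D\bS=\Id$. In particular, \emph{the hypothesis of Proposition~\ref{lower} is equivalent to} (P).

A \emph{weight} is a bounded positive sequence $\omega$ with $e^{-2\lambda}\le\omega_{n+1}/\omega_n\le e^{2\lambda}$. We put $\|v\|_\omega=\sup_n\omega_n|v_n|$. We also use the Banach space $W$ of sequences $v$ with
\[
\|v\|_W=\sum_{n\ge0}e^{\lambda n}|v_n|<\infty .
\]
Note that $\|\sigma v\|_W\le e^{-\lambda}\|v\|_W$.

\begin{prop}\label{inverse}
There is $C$ such that, for all weights and all $\delta$-adapted sequences, the following statements hold.
\begin{enumerate}
\item[\bf (i)] The norms of $\bS$ and $\T^{-1}$ are at most $C$, both on $W$ and for $\|\cdot\|_\omega$.
\item[\bf (ii)] If $\bS'$ is defined by $(A_n')$, then $\|\bS-\bS'\|_{\mathcal L(W)}\le C\sup_n\|A_n-A_n'\|$ and
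$\|(\bS-\bS')v\|_\omega\le C\|v\|_\infty\sup_n\omega_n\|A_n-A'_n\|$.
\item[\bf (iii)] If $A_n^i\to A_n$ in norm for each $n$, then the entries of $\bS^i$ converge in norm to those of $\bS$. In particular $\bS^i\to\bS$ strongly on $W$.
\end{enumerate}
\end{prop}

\begin{proof}
Statement (i) follows from \eqref{decay}. For (ii), use
\begin{align*}
\bS-\bS'&=(\D-\D')^*\T^{-1}-\D'^*\T^{-1}(\T-\T')\T'^{-1},\\
\T-\T'&=(\D-\D')\D^*+\D'(\D-\D')^*,
\end{align*}
and note that $\D-\D'$ is multiplication by $A_n'-A_n$. For (iii), each entry of each term of \eqref{series} is a polynomial in finitely many $A_n$ and $A_n^*$, the series converges uniformly, and \eqref{decay} is a common majorant.
\end{proof}

\section{Nonautonomous structural stability}

We can now state the main theorem.

\begin{thm}\label{main}
Let $(F_m)_{m\in\Z}$ be regular and dissipative and satisfy {\rm(P)}. Let $R_0<r<R$ and $U=\{x:|x|<r\}$. There are $\epsilon_0,C>0$ with the following property. For every regular sequence $(G_m)_{m\in\Z}$ at distance at most $\epsilon\le\epsilon_0$ from $(F_m)$, there are homeomorphisms $h_m$ of $U$ onto open sets containing $B(r-C\epsilon)$ such that
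\begin{equation}\label{conj}
h_{m+1}\circ F_m=G_m\circ h_m\quad\text{and}\quad |h_m-\id|\le C\epsilon\qquad\text{on }U,\quad m\in\Z.
\end{equation}
Moreover, for $x,x'\in U$,
\begin{equation}\label{track}
\|\bF_m(x)-\bF_m(x')\|_W\le C\big(\|\bG_m(h_mx)-\bG_m(h_mx')\|_W+\epsilon\big).
\end{equation}
If $(F_m)$ and $(G_m)$ have a common period, then $(h_m)$ can be chosen with that period.
\end{thm}

\begin{proof}
Fix radii $r<r_0<r_1<r_2<r_3<r_4<R$. Constants denoted by $C$ depend only on $(F_m)$ and these radii, and $\epsilon$ is always small. We begin with three definitions.

Let $\cP_m(\rho)$ be the subspace of $B_w(\rho)\times W$ formed by the pairs $(y,e)$ with
\[
y+e_0\in B(\rho),\qquad \bG_m(y+e_0)=\bG_m(y)+e .
\]
Such a pair describes two points whose orbits approach each other exponentially.

A \emph{stable homotopy} at time $m$ is a norm continuous map $H\colon K\times[0,1]\to B(r)$, where $K$ is a compact metric space, such that $\bG_m(H(z,s))-\bG_m(H(z,0))$ is a continuous function of $(z,s)$ with values in $W$. Its \emph{set of pairs} is the compact set
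\[
\cT(H)=\big\{\big(H(z,s),\ \bG_m(H(z,s'))-\bG_m(H(z,s))\big):z\in K,\ s,s'\in[0,1]\big\}.
\]

The third definition is a variant of $\bS$. Fix a small $\gamma_0>0$ and assume $\epsilon\le\gamma_0$. Then $\by=\bG_m(y)+e$ is a $\delta$-chain whenever $y\in B(r_3)$ and $\|e\|_W\le2\gamma_0$, and so is $\bG_m(y)$ for $y\in B$. For a $\delta$-chain $\by$, let $\D_\by$ and $\bS_\by$ be defined by the $\delta$-adapted sequence $A_n=DG_{m+n}(y_n)$. Let $p\in\mathcal L(X)$ satisfy
\begin{equation}\label{pcond}
\|p\|\le2,\qquad \sup_{y\in B}\|DG_m(y)(\Id-p)\|\le\gamma_0,
\end{equation}
and let $\tilde p$ act as $p$ on the zeroth term of a sequence and as the identity on the other terms. Then $\D_\by\tilde p\,\bS_\by$ is within $C\gamma_0$ of $\Id$ on $W$. Hence
\begin{equation}\label{Sp}
\bS^p_\by=\tilde p\,\bS_\by(\D_\by\tilde p\,\bS_\by)^{-1}
\end{equation}
is a right inverse of $\D_\by$ on $W$, of norm at most $C$, and the zeroth term of $\bS^p_\by v$ lies in the range of $p$. By Proposition~\ref{inverse}, $\bS^p_\by$ is Lipschitz in $\by$ for the supremum norm. By (R2) it is also strongly continuous in $(y,e)\in B_w\times W$, where $\by=\bG_m(y)+e$.

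\begin{lm}\label{exp}
If $\gamma_0$ is small enough, then for each $m$ and each $p$ as in \eqref{pcond} there is a continuous map $E\colon B_w(r_3)\times\{\|e\|_W\le\gamma_0\}\to W$ such that
\begin{itemize}
\item[(a)] $\bG_m(y)+E(y,e)$ is an orbit of $(G_m)$, and $E(y,e)_0-e_0$ lies in the range of $p$;
\item[(b)] $E(y,e)=e$ if $\bG_m(y)+e$ is already an orbit;
\item[(c)] for $0\le t\le1$ the derivative $\partial_tE(y,te)$ exists in $W$, is continuous in $(y,e,t)$, and has norm at most $C\|e\|_W$.
\end{itemize}
\end{lm}

\begin{proof}[Proof of the lemma]
Let $\by=\bG_m(y)$ and
\[
Q(u)_n=G_{m+n}(y_n+u_n)-G_{m+n}(y_n)-DG_{m+n}(y_n)u_n .
\]
Then $\by+u$ is an orbit if and only if $\D_\by u=Q(u)$. On a ball of radius $C\gamma_0$ in $W$, the map $Q$ is $C^1$ and has Lipschitz constant at most $2\epsilon+MC\gamma_0$. So
\[
u=e+\bS^p_\by\big(Q(u)-\D_\by e\big)
\]
has a unique solution $u=E(y,e)$ in this ball, and (a), (b) hold. By (R2) and dominated convergence, $Q(u)$ and $DQ(u)v$ are continuous in $(y,u,v)\in B_w(r_3)\times W\times W$. The uniform contraction principle gives the continuity of $E$ and (c).
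\end{proof}

The next lemma provides a conjugacy up to an error in $W$.

\begin{lm}\label{first}
There are maps $k_m\colon B(r_4)\to B$ and $l_m\colon B(r_3)\to B(r_4)$ such that
\begin{itemize}
\item[(a)] $k_m-\id$ and $l_m-\id$ are completely continuous and bounded by $C\epsilon$, and $k_m\circ l_m=\id$, $l_m\circ k_m=\id$ wherever these maps are defined;
\item[(b)] $d_m(x):=\bG_{m+1}(G_mk_mx)-\bG_{m+1}(k_{m+1}F_mx)$ is a completely continuous map from $B(r_4)$ to $W$, bounded by $C\epsilon$;
\item[(c)] $(y,e)\mapsto\bF_m(l_m(y+e_0))-\bF_m(l_my)$ is a continuous map from $\cP_m(r_3)$ to $W$, bounded by $C\|e\|_W$.
\end{itemize}
\end{lm}

\begin{proof}[Proof of the lemma]
Let $\bx$ be a $\delta$-chain in $B(r_4)$ starting at time $m$. In this proof $\D$, $\T$ and $\bS$ are defined by $A_n=DF_{m+n}(x_n)$. Put
\[
N(\bx,v)_n=G_{m+n}(x_n+v_n)-F_{m+n}(x_n)-DF_{m+n}(x_n)v_n .
\]
For $\|v\|_\infty,\|v'\|_\infty\le C\epsilon$ we have $\|N(\bx,v)\|_\infty\le2\epsilon$ and
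\[
|N(\bx,v)_n-N(\bx',v')_n|\le C\epsilon(|x_n-x_n'|+|v_n-v_n'|),
\]
as one sees by writing $N$ as $(G-F)(x+v)+\int_0^1(DF(x+tv)-DF(x))v\,dt$. By Proposition~\ref{inverse}, the equation $v=\bS N(\bx,v)$ has a unique solution $v=v(\bx)$ of size at most $C\epsilon$, and for every weight
\begin{equation}\label{lip}
\|v(\bx)-v(\bx')\|_\omega\le C\epsilon\|\bx-\bx'\|_\omega .
\end{equation}
Since $\D v=N(\bx,v)$, the sequence $\by=\bx+v(\bx)$ satisfies
\[
y_{n+1}-G_{m+n}(y_n)=x_{n+1}-F_{m+n}(x_n).
\]
Thus $\by$ is an orbit of $(G_m)$ if and only if $\bx$ is an orbit of $(F_m)$. Define $k_mx=x+v(\bF_m(x))_0$. For $y\in B(r_3)$, the map $\bx\mapsto\bG_m(y)-v(\bx)$ is a contraction of the ball of radius $C\epsilon$ about $\bG_m(y)$ in the supremum norm. Its fixed point is an orbit, which we denote by $\bF_m(l_my)$. The maps $k_m$ and $l_m$ are inverse to each other, and $k_m$ is injective by \eqref{lip}.

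The map $v\mapsto\bS N(\bF_m(x),v)$ is also a contraction for the weight $\omega_n=e^{-2\lambda n}$. In that norm it depends continuously on $x\in B_w(r_4)$, by (R2) and Proposition~\ref{inverse}(iii). So each term of $v(\bF_m(x))$ is completely continuous. If $y^i\to y$ weakly, then every weak limit point $x$ of $l_my^i$ satisfies $k_mx=y$. Hence $l_my^i\to l_my$ weakly, and $l_m-\id=-(k_m-\id)\circ l_m$ is completely continuous. This proves (a).

For (b), let $\bx=\bF_m(x)$, $v=v(\bx)$ and $\eta=\T^{-1}N(\bx,v)$, so that $v=\D^*\eta$ and $|\eta_0|\le C\epsilon$. Let primes refer to the orbit $\sigma\bx$, which starts at time $m+1$. Directly from the definitions,
\[
\sigma v=\D'^*\sigma\eta+\iota\eta_0,\qquad \D'\sigma v=N'(\sigma\bx,\sigma v).
\]
Applying $\bS'\D'$ to the first identity, we get
\[
\sigma v=\bS'N'(\sigma\bx,\sigma v)+(\Id-\bS'\D')\iota\eta_0 .
\]
Subtract the equation $v'=\bS'N'(\sigma\bx,v')$ and note that $d_m(x)=\sigma v-v'$. With the weights $\omega_n=\min\{e^{2\lambda n},L\}$, $L\ge1$, we obtain $\|d_m(x)\|_\omega\le C\epsilon\|d_m(x)\|_\omega+C\epsilon$. Letting $L\to\infty$ gives $|d_m(x)_n|\le C\epsilon e^{-2\lambda n}$. Each term of $d_m$ is completely continuous, so (b) follows.

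For (c), use \eqref{lip} with $\omega_j=e^{-2\lambda|n-j|}$. The $n$th term of the difference in (c) is at most $2\sum_je^{-2\lambda|n-j|}|e_j|$, and this convolution is a bounded operator on the weighted $\ell^1$ space that defines $W$. Each term of the difference is norm continuous in $(y,e)$, by (a) and (R2). The majorants depend continuously on $e$, so dominated convergence gives continuity in $W$.
\end{proof}

We now correct $k_m$ step by step. Put
\[
\epsilon_j=C_1\epsilon e^{-\lambda j/2},\qquad \rho_j=r_0-\sum_{i<j}\epsilon_i ,
\]
where $C_1$ is fixed below. We take $\epsilon$ so small that $\sum_j\epsilon_j$ and the bound $C\epsilon$ in Lemma~\ref{first} are much smaller than $\gamma_0$, than $r-R_0$, and than the gaps between our radii. At step $j$ we will obtain from the Unknotting Theorem in the Appendix maps $\phi^j_{m,s}$ $(0\le s\le1)$ and $\psi^j_m$ on $B(r_3)$ that move points by at most $\epsilon_j$. The compositions
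\[
k^j_m=\phi^{j-1}_{m,1}\circ\dots\circ\phi^0_{m,1}\circ k_m,\qquad
l^j_m=l_m\circ\psi^0_m\circ\dots\circ\psi^{j-1}_m
\]
are then defined on $B(r_2)$. They are inverse to each other where defined, and they differ from the identity by completely continuous maps of size at most $C\epsilon$. Moreover, the function
\[
\Delta^j_m(y,e)=\max\big\{\|e\|_W,\ \|\bF_m(l^j_m(y+e_0))-\bF_m(l^j_my)\|_W\big\}
\]
is continuous on $\cP_m(r_2)$. Indeed, this follows from Lemma~\ref{first}(c), because by statement (b) of the Unknotting Theorem each $\psi^i_m$ induces a continuous map from $\cP_m(\rho)$ to $\cP_m(\rho+\epsilon_i)$. The function $\Delta^j_m$ measures the distance between two orbits in both equations at once. The induction hypothesis is as follows.

{\bf (H$_j$)} {\it For every $m$ there is a stable homotopy $H^j_m\colon B_w(\rho_j)\times[0,1]\to X$ at time $m+1$, from $k^j_{m+1}\circ F_m$ to $G_m\circ k^j_m$, such that $\Delta^j_{m+1}<\epsilon_j$ on $\cT(H^j_m)$.}

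For $j=0$, let $y=k_{m+1}F_mx$ and $H^0_m(x,s)=y+E(y,s\,d_m(x))_0$, where $E$ is given by Lemma~\ref{exp} at time $m+1$ with $p=\Id$. Lemmas~\ref{exp} and~\ref{first} give (H$_0$) for a suitable constant $C_1$.

Assume (H$_j$). Both ends of $H^j_m$ are injective by (R1). Choose a neighborhood $\cO$ of $\cT(H^j_m)$ in $B_w\times W$ such that $\|e\|_W<\epsilon_j$ on $\cO$ and $\Delta^j_{m+1}<\epsilon_j$ on $\cO\cap\cP_{m+1}(r_2)$. Applied to $H^j_m$ and $\cO$, the Unknotting Theorem yields $\phi^j_{m+1,s}$ and $\psi^j_{m+1}$. We do this for all $m$. Then
\begin{equation}\label{step}
k^{j+1}_{m+1}\circ F_m=G_m\circ k^j_m\quad\text{on }B(\rho_j).
\end{equation}
For every $y\in B(r_1)$, each of the two paths
\begin{equation}\label{paths}
s\mapsto\bG_m(\phi^j_{m,s}y),\qquad s\mapsto\bF_m(l^j_m\phi^j_{m,s}y)
\end{equation}
has diameter at most $\epsilon_j$ in the norm of $W$. Define
\[
H^{j+1}_m(x,s)=G_m(\phi^j_{m,s}k^j_mx),\qquad x\in B(\rho_{j+1}).
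\]
By (R2) this is a stable homotopy, and by \eqref{step} it joins $k^{j+1}_{m+1}\circ F_m$ to $G_m\circ k^{j+1}_m$. The point $x^s=l^j_m\phi^j_{m,s}k^j_mx$ is within $\epsilon_j$ of $x$ by \eqref{paths}, so it lies in $B(\rho_j)$. Thus \eqref{step} gives
\[
H^{j+1}_m(x,s)=G_m(k^j_mx^s)=k^{j+1}_{m+1}(F_mx^s).
\]
Consequently the paths $\bG_{m+1}(H^{j+1}_m(x,\cdot))$ and $\bF_{m+1}(l^{j+1}_{m+1}H^{j+1}_m(x,\cdot))$ are the images under $\sigma$ of the paths \eqref{paths} with $y=k^j_mx$. Their diameters are at most $e^{-\lambda}\epsilon_j<\epsilon_{j+1}$. This proves (H$_{j+1}$).

It remains to pass to the limit. On $B(r_0)$ we have $|k^{j+1}_m-k^j_m|\le\epsilon_j$. For $y\in B(r_0)$, applying \eqref{paths} to the point $\psi^j_my\in B(r_1)$ gives
\begin{equation}\label{invconv}
\|\bF_m(l^{j+1}_my)-\bF_m(l^j_my)\|_W\le\epsilon_j .
\end{equation}
Hence $k^j_m$ and $l^j_m$ converge uniformly on $B(r_0)$ to continuous maps $h_m$ and $h_m'$, both within $C\epsilon$ of the identity. We have $h_m'(h_mx)=x$ for $x\in U$, and $h_m(h_m'y)=y$ whenever $h_m'y\in U$. So $h_m$ is a homeomorphism of $U$ onto the open set $\{y:|y|<r_0,\ h_m'y\in U\}$, which contains $B(r-C\epsilon)$. Since $\rho_j>r$ for all $j$, \eqref{step} yields \eqref{conj}. Estimate \eqref{track} follows from \eqref{invconv} and Lemma~\ref{first}(c). In the periodic case $k_m$ and $l_m$ are periodic, and it suffices to make the remaining choices for $m$ in one period.
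\end{proof}

Injectivity of the perturbation cannot be omitted, since a conjugacy preserves it. Also, in contrast with \cite{DZZ}, one cannot ask for a smooth conjugacy, or even for a H\"older one. On the unit ball of $\ell^2$ consider the maps with zeroth coordinate $0$ and
\[
(Fx)_{j+1}=e^{-4^j}x_j,\qquad (Gx)_{j+1}=e^{-4^j}x_j+\frac{\epsilon x_j^3}{j+1},\qquad j\ge0 .
\]
Theorem~\ref{main} applies for small $\epsilon>0$ and linearizes $G$. We have $\|F^n\|\le\exp(-4^{n-1})$, whereas $|G^n(t,0,0,\dots)|\ge\exp(-C_t3^n)$ for $0<t<1$. Hence no homeomorphism $h$ with $h\circ F=G\circ h$ is H\"older continuous at $0$.

\section{Strong transversality and linearization}

Let now $F$ be a single regular dissipative map. Its attractor $\cA=\bigcap_nF^n(B)$ is compact and consists of the points of complete orbits $(x_n)_{n\in\Z}$ in $B$. For $x_0\in\cA$ consider the equation $v_{n+1}=DF(x_n)v_n$. Let $E^s(x_0)$ be the space of values $v_0$ of its solutions on $n\ge0$ that tend to $0$, and let $E^u(x_0)$ be the corresponding space for solutions on $n\le0$. The \emph{strong transversality condition} is
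\begin{equation}\label{ST}
E^s(x)+E^u(x)=X\qquad\text{for all }x\in\cA .
\end{equation}
It holds if every point of $\cA$ is a point of transversal intersection of a stable and an unstable manifold of points in hyperbolic sets. This includes Morse--Smale maps, and Axiom A maps with transversal invariant manifolds. For diffeomorphisms of closed manifolds the condition is equivalent to Axiom A together with geometric strong transversality (\cite{Mane77}).

\begin{thm}\label{equiv}
Let $F$ be regular and dissipative, and let $DF(x)$ have dense range for every $x\in B$. The following statements are equivalent:
\begin{enumerate}
\item[\bf (i)] $F$ satisfies \eqref{ST};
\item[\bf (ii)] $F$ satisfies {\rm(P)};
\item[\bf (iii)] for some (equivalently, every) $r\in(R_0,R)$ there are $\epsilon_0,C>0$ such that every regular sequence $(G_m)$ at distance at most $\epsilon\le\epsilon_0$ from $F$ admits homeomorphisms $h_m$ satisfying \eqref{conj} with $F_m=F$.
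\end{enumerate}
If they hold, then for every regular map $G$ close enough to $F$ there is a single homeomorphism $h$ of $U$ onto an open set with $h\circ F=G\circ h$.
\end{thm}

\begin{proof}
We use the following auxiliary statement.
\begin{itemize}
\item[$(*)$] Along a complete orbit in $\cA$, the equation $\zeta_{n-1}=DF(x_n)^*\zeta_n$ has no nonzero bounded solution on $\Z$.
\end{itemize}
If $\zeta$ solves this equation and $v_{n+1}=DF(x_n)v_n+w_n$, then
\begin{equation}\label{pair}
\langle\zeta_n,v_{n+1}\rangle-\langle\zeta_{n-1},v_n\rangle=\langle\zeta_n,w_n\rangle .
\end{equation}

(i) implies $(*)$. By \eqref{pair} with $w=0$, a bounded solution has $\zeta_{n-1}$ orthogonal to both $E^s(x_n)$ and $E^u(x_n)$.

(iii) implies $(*)$. We use the rescaling argument of \cite{PT}. Let $\zeta$ be a bounded solution, and choose $|w_n|\le1$ with $\langle\zeta_n,w_n\rangle=|\zeta_n|$. The sequence $G_n=F+\epsilon w_n$ is regular. By \eqref{conj}, the vectors $v_n^\epsilon=(h_n(x_n)-x_n)/\epsilon$ are bounded by $C$ and satisfy $v^\epsilon_{n+1}=DF(x_n)v_n^\epsilon+w_n+O(\epsilon)$. A weak limit as $\epsilon\to0$ is a bounded solution of $v_{n+1}=DF(x_n)v_n+w_n$. Summing \eqref{pair}, we see that $\sum|\zeta_n|<\infty$. Hence $\zeta_n\to0$ as $n\to\pm\infty$, and the same summation gives $\sum|\zeta_n|=0$.

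$(*)$ implies (ii). It suffices to prove \eqref{dual} with $q=\infty$. If it fails, there are orbits $(x^i_n)_{n\ge0}$ in $B$, sequences $\zeta^i$ and indices $n_i$ with $\|\zeta^i\|_\infty=|\zeta^i_{n_i}|=1$ and $\|\D^*\zeta^i\|_\infty\to0$. Pass to a subsequence along which $n_i$ is constant or tends to infinity, and along which $x^i_{n_i+n}\to x_n$ and $\zeta^i_{n_i+n}\to\zeta_n$ weakly for each available $n$. By (R2), $(x_n)$ is an orbit and $DF(x^i_{n_i+n})\to DF(x_n)$ in norm. These operators are compact, so the relation
\[
\zeta^i_{n_i+n-1}=DF(x^i_{n_i+n})^*\zeta^i_{n_i+n}+o(1)
\]
shows that the $\zeta$'s converge in norm. The limit is a bounded solution of the adjoint equation with $|\zeta_0|=1$. If $n_i\to\infty$, this contradicts $(*)$. If $n_i=N$ for all $i$, then $DF(x_{-N})^*\zeta_{-N}=0$. All the operators $DF(x_n)^*$ are injective, so $\zeta_{-N}=\zeta_{-N+1}=\dots=0$, which is again a contradiction.

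(ii) implies (i). Let $(x_n)$ be a complete orbit and $w\in X$. Use $\bS$ on the half-line $n\ge-N$ to solve $v_{n+1}=DF(x_n)v_n+w_n$, where $w_{-1}=w$ and $w_n=0$ otherwise. By \eqref{decay}, $|v_n|\le Ce^{-3\lambda|n|}|w|$ uniformly in $N$. A weak limit as $N\to\infty$ is a solution on $\Z$ with the same bound. Then $w=v_0-DF(x_{-1})v_{-1}\in E^s(x_0)+E^u(x_0)$.

Finally, (ii) implies (iii) for every $r$, as well as the last assertion, by Theorem~\ref{main}.
\end{proof}

The perturbations in Theorem~\ref{main} need not come from the same differential equation as $F$. A suitable choice linearizes the map in all but finitely many directions.

\begin{thm}\label{reduction}
Let $F$ be regular and dissipative and satisfy {\rm(P)}, and let $U$ be as in Theorem~\ref{main}. There are an orthogonal splitting $X=\R^N\oplus X'$, a polynomial diffeomorphism $g$ of $\R^N$ with polynomial inverse, a compact injective operator $\Lambda$ on $X'$ with $\|\Lambda\|<1$, and a homeomorphism $h$ of $U$ onto an open set such that
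\[
h\circ F=(g\times\Lambda)\circ h\qquad\text{on }U .
\]
The set $\mathcal M=h^{-1}(\R^N)$ is an $N$-dimensional topological submanifold of $U$ with $\cA\subset\mathcal M$ and $F(\mathcal M)\subset\mathcal M$. There is a continuous map $x\mapsto\bar x$ from $U$ to $\mathcal M$ such that
\[
|F^{n+1}(x)-F^n(\bar x)|\le Ce^{-\lambda n},\qquad x\in U,\quad n\ge0 .
\]
\end{thm}

\begin{proof}
By (R2) and \eqref{tail}, $\Pi_J\circ F\circ\Pi_J\to F$ in the $C^1$ norm on $B$ as $J\to\infty$. Fix a large $J$, and approximate the restriction of $\Pi_JF$ to the ball of $\R^J=\Pi_JX$ in the $C^1$ norm by a polynomial map $f$. Write $X=\R^J\oplus\R^J\oplus X'$ using the basis $(b_j)$, and put $N=2J$. For small $\theta>0$ define
\[
g(a,b)=(f(a)+\theta b,\ \theta a),
\]
and let $\Lambda$ be any compact injective operator on $X'$ of norm at most $\theta$. The map $g$ has a polynomial inverse. Hence $G=g\times\Lambda$ is regular, and it is as close to $F$ as we wish. Theorem~\ref{main} gives $h$.

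The subspace $\R^N$ is invariant under $G$ and contains all its bounded complete orbits. So $F(\mathcal M)\subset\mathcal M$ and $\cA\subset\mathcal M$. Since $|\Pi_Nh(Fx)|\le R_0+C\epsilon$, the point $\bar x=h^{-1}(\Pi_Nh(Fx))$ is defined. The orbits of $h(Fx)$ and $h(\bar x)$ under $G$ differ by at most $R\theta^n$ at time $n$. If $\theta\le e^{-2\lambda}$, the last assertion follows from \eqref{track}.
\end{proof}

The standing hypotheses are easy to check for smoothing maps. Suppose that $(X,|\cdot|_X)$ is compactly embedded in a Hilbert space $Z$. Let $F$ be an injective $C^2$ map from a neighborhood of a closed ball of $Z$ about $0$ into $X$, bounded together with two derivatives, which sends this ball into a smaller concentric one. Then $F$ is regular and dissipative on $X$ with the equivalent norm $(|x|_Z^2+\tau|x|_X^2)^{1/2}$, for small $\tau>0$.

For the Navier--Stokes equations in a bounded smooth planar domain, with a smooth time periodic force, take for $Z$ and $X$ the usual spaces of divergence free fields in $L^2$ and $H^1_0$. The period map has the above properties on every large ball, by the energy inequality, parabolic smoothing and backward uniqueness. Its derivatives have dense range by backward uniqueness for the adjoint equation (see \cite{BV,CF}). So if \eqref{ST} holds, then Theorems~\ref{equiv} and~\ref{reduction} apply on an open set containing any prescribed bounded subset of $X$.

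We make no claim about how often \eqref{ST} holds for a given class of equations. Our results concern discrete time. They do not cover autonomous semiflows with nonconstant periodic orbits, for which a change of time would be necessary. The manifold $\mathcal M$ is only asserted to be topological.

\section*{Appendix: Unknotting along stable sets}

We keep the notation of the proof of Theorem~\ref{main} up to and including Lemma~\ref{exp}. The initial time $m$ is fixed and omitted.

\begin{unk}
Let $H\colon K\times[0,1]\to B(r)$ be a stable homotopy such that $H(\cdot,0)$ and $H(\cdot,1)$ are injective and $\|e\|_W<\gamma_0$ for all $(y,e)\in\cT(H)$. Let $\cO$ be a neighborhood of $\cT(H)$ in $B_w\times W$. There are maps $\phi_s$ $(0\le s\le1)$ and $\psi$ from $B(r_3)$ to $B$ such that
\begin{itemize}
\item[(a)] $\phi_0=\id$, $\phi_1(H(z,0))=H(z,1)$ for all $z\in K$, and $\psi\circ\phi_1=\id$, $\phi_1\circ\psi=\id$ wherever these maps are defined;
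\item[(b)] $\bG(\phi_sy)-\bG(y)$ and $\bG(\psi y)-\bG(y)$ are continuous functions of $(y,s)\in B_w(r_3)\times[0,1]$ with values in $W$;
\item[(c)] for each $y$, either $\phi_sy=y$ for all $s$, or
\[
\big(\phi_sy,\ \bG(\phi_{s'}y)-\bG(\phi_sy)\big)\in\cO\quad\text{for all }s,s';
\]
likewise, either $\psi y=y$ or $(y,\bG(\psi y)-\bG(y))\in\cO$.
\end{itemize}
\end{unk}

\begin{proof}
Let $d(x,y)=\sum_j2^{-j}|\langle x-y,b_j\rangle|$. This is a metric for $B_w$, and $d(x,y)\le|x-y|$. Let $\gamma>0$ be small. The constants $C$ below do not depend on $\gamma$.

The plan is Klee's. We find two projections, each of which determines the points of the compact set $K_0=H(K\times[0,1])$, and we move the points in two stages, keeping one projection fixed in each stage.

{\bf Step 1.} {\it There are complementary projections $p_0,p_1,p_2$ of norm at most $2$ such that $p_0$ satisfies \eqref{pcond}, while $p_1$ and $p_2$ are injective on $K_0$ and bounded by $\gamma$ there.}

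By compactness and \eqref{tail}, choose $J_0$ such that $|(\Id-\Pi_{J_0})x|\le\gamma/2$ on $K_0$ and $\|DG(y)(\Id-\Pi_{J_0})\|\le\gamma_0/2$ on $B$. Let $\pi_0=\Pi_{J_0}$, and let $\pi_1$ and $\pi_2$ be the orthogonal projections onto the closed spans of the $b_j$ with odd and with even $j>J_0$. Given $t>0$, choose increasing sequences of odd indices $j_i>J_0$ and of even indices $j_i'>J_0$, $i\ge1$, such that $|\langle x,b_{j_i}\rangle|$ and $|\langle x,b_{j_i'}\rangle|$ are at most $t4^{-i}$ on $K_0$. Let $n(i)$ take every positive integer value infinitely often, and put
\[
Lx=x+t\sum_{i\ge1}2^{-i}\langle x,b_{n(i)}\rangle(b_{j_i}+b_{j_i'}),\qquad p_a=L^{-1}\pi_aL\quad(a=0,1,2).
\]
Since $\|L-\Id\|\le2t$, all the required bounds hold for small $t$. If $x,x'\in K_0$ and $p_1x=p_1x'$, then $L(x-x')$ is orthogonal to every $b_{j_i}$. This gives $|\langle x-x',b_{n(i)}\rangle|\le2^{1-i}$ for all $i$, so $x=x'$. The same argument applies to $p_2$.

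{\bf Step 2.} {\it There are orbits $\Gamma(z,s)$, $z\in K$, $0\le s\le2$, whose derivative $\Gamma'=\partial_s\Gamma$ exists in $W$ and is continuous in $(z,s)$, such that}
\begin{gather}
\Gamma(z,0)=\bG(H(z,0)),\q\Gamma(z,2)=\bG(H(z,1)),\label{ends}\\
\|\Gamma(z,s)-\bG(H(z,\min\{s,1\}))\|_W\le C\gamma,\label{close}\\
p_1\Gamma(z,s)_0=p_1H(z,0)\quad\text{for }s\le1,\label{read1}\\
p_2\Gamma(z,s)_0=p_2H(z,1)\ \text{ and }\ \|\Gamma'(z,s)\|_W\le C\gamma\quad\text{for }s\ge1.\label{read2}
\end{gather}

Choose $I$ such that $\bG(H(z,s))$ varies by at most $\gamma$ in $W$ on intervals of length $1/I$. Let $E$ be given by Lemma~\ref{exp} with $p=p_0$. Write $H_i=H(z,i/I)$ and define orbits
\[
V_i=\bG(H_i)+E\big(H_i,\ \iota p_1(H_0-H_i)\big)\quad(0\le i\le I),\qquad V_{I+1}=\bG(H_I).
\]
Then $V_0=\bG(H_0)$, and consecutive $V_i$ are within $C\gamma$ of each other in $W$. For $i\le I$ we have $p_1(V_i)_0=p_1H_0$ and $p_2(V_i)_0=p_2H_i$. Join $V_i$ to $V_{i+1}$ by the path
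\[
V_i+E\big((V_i)_0,\ t(V_{i+1}-V_i)\big),\qquad 0\le t\le1 .
\]
Along it, the $p_1$ and $p_2$ components of the zeroth term are affine in $t$. Traverse the first $I$ paths in equal times during $[0,1]$ and the last one during $[1,2]$, with a parametrization whose speed vanishes at the vertices. Lemma~\ref{exp} gives all the stated properties.

{\bf Step 3.} {\it Construction of a vector field.}

Using \eqref{Sp}, put $\bP_\by=\Id-\bS^{p_0}_\by\D_\by$. This operator projects $W$ onto $\ker\D_\by$, has norm at most $C$, and does not change the $p_1$ and $p_2$ components of the zeroth term. Since $\Gamma$ is a path of orbits, $\bP_{\Gamma}\Gamma'=\Gamma'$. For any sequence $v$ let
\[
Pv=(\Pi_Jv_0,\dots,\Pi_Jv_J,0,0,\dots).
\]
The pairs $(\Gamma_0,\Gamma')$ form a compact set, and $(y,v)\mapsto\bP_{\bG(y)}v$ is continuous on $B_w\times W$. So we can choose $J$ and $\nu\in(0,\gamma)$ such that
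\begin{equation}\label{Ptail}
\|(\Id-P)\Gamma'(z,s)\|_W\le\gamma
\end{equation}
for all $(z,s)$, and such that, for $y\in B$, the inequality $\|P\bG(y)-P\Gamma(z,s)\|_W\le2\nu$ implies
\begin{equation}\label{near}
d(y,\Gamma(z,s)_0)\le\gamma,\qquad \|\bP_{\bG(y)}\Gamma'(z,s)-\Gamma'(z,s)\|_W\le\gamma .
\end{equation}

We work on $[0,1]$ with $a=1$ and on $[1,2]$ with $a=2$. By Step 1 and the injectivity of the ends of $H$, the map $z\mapsto u=p_aH(z,a-1)$ is a homeomorphism of $K$ onto a closed subset $\Sigma_a$ of $B_w(2R)$. On $\Sigma_a$ define
\[
\alpha(u,s)=P\Gamma(z,s),\qquad\beta(u,s)=\Gamma'(z,s).
\]
By \eqref{read1} and \eqref{read2}, $\beta$ takes values in the closed subspace $\{v\in W:p_av_0=0\}$. Regard $\alpha$ and $\beta$ as maps from $\Sigma_a$ to Banach spaces of continuous functions of $s$. By Dugundji's theorem (\cite{Dug}), they extend continuously to $B_w(2R)$ with values in the same spaces. The set of $u$ for which there is $z\in K$ with
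\begin{equation}\label{zchoice}
\sup_s\|\alpha(u,s)-P\Gamma(z,s)\|_W<\nu,\qquad \sup_s\|\beta(u,s)-\Gamma'(z,s)\|_W<\nu
\end{equation}
is open and contains $\Sigma_a$. Let $\chi\colon B_w(2R)\to[0,1]$ be continuous, equal to $1$ on $\Sigma_a$ and to $0$ outside this set. With $u=p_ay_0$, define
\[
Y(s,\by)=\chi(u)\,\max\Big\{0,\ 1-\frac{\|P\by-\alpha(u,s)\|_W}{\nu}\Big\}\,\bP_\by\beta(u,s).
\]

We solve $d\by/ds=Y(s,\by)$ in the form $\by=\bG(y)+e(s)$, with $y\in B(r_3)$ and $\|e(s)\|_W<2\gamma_0$, starting from $e=0$ at $s=0$ or at $s=2$. Since $p_aY_0=0$, the value of $u$ is constant on each of the two time intervals. For fixed $u$ the field is bounded and Lipschitz in $e$, and it is jointly continuous in $(s,u,y,e)$, with the weak topology for $u$ and $y$. Therefore solutions exist locally and are unique, and $e(s)$ depends continuously on $y\in B_w(r_3)$. Since $\D_\by Y=0$, the defects $y_{n+1}-G_{m+n}(y_n)$ do not change, so $\by(s)$ remains an orbit. Finally, $\Gamma(z,\cdot)$ is a solution for each $z$.

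{\bf Step 4.} {\it If a solution is not constant, then all pairs $(y_0(s),\by(s')-\by(s))$ lie within $C\gamma$ of $\cT(H)$, in the metric given by $d$ and $\|\cdot\|_W$.}

Suppose first that the solution moves during $[0,1]$. Then $\chi(u)\ne0$, and we fix $z$ as in \eqref{zchoice}. At every time $s\le1$ at which $Y\ne0$ we have $\|P\by(s)-P\Gamma(z,s)\|_W\le2\nu$. By \eqref{near} and \eqref{zchoice}, $Y$ is then within $C\gamma$ of a multiple of $\Gamma'(z,s)$ by a number in $[0,1]$. Hence \eqref{Ptail} gives
\[
\|(\Id-P)(\by(s')-\by(s))\|_W\le C\gamma\qquad(s,s'\le1).
\]
The solution is at rest on the intervals where $Y=0$. So for every $s\le1$ there is $\tau(s)\in[0,1]$ with $\|P\by(s)-P\Gamma(z,\tau(s))\|_W\le2\nu$. Using \eqref{Ptail} and \eqref{near} once more, we obtain $d(y_0(s),\Gamma(z,\tau(s))_0)\le\gamma$ and
\[
\big\|\by(s')-\by(s)-\Gamma(z,\tau(s'))+\Gamma(z,\tau(s))\big\|_W\le C\gamma .
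\]
Together with \eqref{close}, this proves the claim for $s,s'\le1$. On $[1,2]$ we have $\|Y\|_W\le C\gamma$ by \eqref{read2} and \eqref{zchoice}, so the claim holds for all times.

If the solution moves only during $[1,2]$, then its total displacement is at most $C\gamma$. By \eqref{near} and \eqref{close}, $y_0(s)$ is then within $C\gamma$ of some point $H(z,1)$ in the metric $d$. Since $(H(z,1),0)\in\cT(H)$, the claim holds in this case too.

For small $\gamma$, Step 4 shows that $\|e(s)\|_W<\gamma_0$. So the solutions exist on the whole interval $[0,2]$, and the pairs in Step 4 lie in $\cO$. Let $\phi_sy$ be the zeroth term at time $2s$ of the solution with $\by(0)=\bG(y)$. Let $\psi y$ be the zeroth term at time $0$ of the solution with $\by(2)=\bG(y)$. Then (a) follows from \eqref{ends} and uniqueness, (b) from continuous dependence, and (c) from Step 4.
\end{proof}

\end{document}
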